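\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Lin}{\mathcal L}

\title[Linearity bounds for APN functions]
{A short proof of the Beierle--K\"olsch linearity bounds for APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\colon\F_2^n\to\F_2^n$ be almost perfect nonlinear, $n\ge5$, and
$N=2^n$. Beierle and K\"olsch proved that the linearity of $F$ is at most
$N-6$, and at most $N-\sqrt N/4-2$ when $n$ is even. We give a short,
self-contained proof. The first bound follows from counting triples modulo
three, with no Fourier analysis. The second follows from the mean square of
one random sum. As a by-product, the same sum shows that the linearity is at
most $N-n/160$, so the nonlinearity of APN functions tends to infinity in
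odd dimension too.
\end{abstract}

\maketitle

\section{Introduction}

Write $N=2^n$. A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect
nonlinear} (APN) if $F(x+h)+F(x)=y$ has at most two solutions $x$ for every
$h\ne0$ and every $y$. Its \emph{linearity} is
\[
\Lin(F)=\max_{a,\ b\ne0}\Bigl|\sum_{x\in\F_2^n}(-1)^{a\cdot x+b\cdot F(x)}\Bigr|.
\]
Its \emph{nonlinearity} $t=(N-\Lin(F))/2$ is the least Hamming distance
between a component $b\cdot F$, $b\ne0$, and an affine function.

For APN functions with $n\ge3$, the bound $t\ge1$ follows from Nyberg's
theorem on vectorial bent functions \cite{Nyberg}; see
\cite[p.~424]{Carlet}. Czerwinski and Pott \cite{CP} obtained $t\ge2$, using
a result of Brouwer and Tolhuizen \cite{BT}. Thornburgh \cite{Th} proved
$t\ge3$ for even $n\ge4$. The best general result known to us is the
following.

\begin{theorem}[Beierle and K\"olsch {\cite[Theorem~1.1]{BK}}]\label{thm:main}
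Let $F\colon\F_2^n\to\F_2^n$ be APN with $n\ge5$. Then $\Lin(F)\le N-6$.
If $n$ is even, then $\Lin(F)\le N-\sqrt N/4-2$.
\end{theorem}

Sections \ref{sec:holes}--\ref{sec:even} give a simpler proof of this
theorem, using no outside results. Both bounds come from the small set of
\emph{holes}: the points missed by the pair sums of a projected part of the
graph of $F$.

\subsection*{What is new, and what is borrowed}
The only earlier proof of $t\ge3$ in all dimensions that we know is that of
\cite{BK}. It excludes $t=0$ by Nyberg's theorem, and $t=1$ by a lemma on
derivatives. For $t=2$ it uses congruences for character sums, their exact
second and fourth moments, an extremal lemma built on a quartic polynomial,
and a further parity argument when $n$ is even. Section~\ref{sec:three}
replaces all of this by an elementary count that treats $t=0,1,2$ together.
The idea of removing disjoint triples from a Sidon set and summing the
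remaining points is due to Thornburgh \cite[Proposition~3.1]{Th}. His bound
$t\ge3$ also needs a count of quadruples, and covers only even $n$. Here we
apply the idea fibre by fibre to the graph of a function. This settles even
$n$ at once, and an injection into the pairs associated with holes settles
odd $n$.

For the second bound we keep the mechanism of \cite{BK}, namely Nyberg's
parity obstruction averaged over subspaces. The holes let us replace the
explicit moment calculations by the observation that some cross terms are
nonpositive. What remains is a single mean-square estimate.

That estimate holds for odd $n$ as well, and gives a new bound.

\begin{theorem}\label{thm:growth}
Let $F\colon\F_2^n\to\F_2^n$ be APN with $n\ge5$. Then
$\Lin(F)\le N-n/160$.
\end{theorem}

In odd dimension, \cite[Proposition~3.7]{BK} improves on $N-6$ when an
integer adjacent to $\sqrt N$ is divisible by $32$. We know of no earlier
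proof that $N-\Lin(F)\to\infty$ along all odd $n$. Theorem~\ref{thm:growth}
is proved in Section~\ref{sec:growth}, which is not needed for
Theorem~\ref{thm:main}.

\section{Holes}\label{sec:holes}

A subset of a binary vector space is \emph{Sidon} if no four distinct
elements sum to zero. Equivalently, different two-element subsets have
different sums.

We begin with the usual reduction \cite{CP,BK}. Choose $b\ne0$ such that
$b\cdot F$ agrees with an affine function on a set $D$ of $N-t$ inputs.
Extend $b$ to a basis $b,b_1,\dots,b_{n-1}$, and put $U=\F_2^{n-1}$ and
$H=(b_1\cdot F,\dots,b_{n-1}\cdot F)$. Then
\begin{equation}\label{eq:S}
S=\{(x,H(x)):x\in D\}\subseteq\F_2^n\times U
\quad\text{is a Sidon set of size }N-t.
\end{equation}
Indeed, suppose that four distinct points of $S$ sum to zero. Their inputs
$x_i$ sum to zero, so the values $b\cdot F(x_i)$ do too, and hence so do the
values $F(x_i)$. Then all four inputs solve
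$F(x+x_1+x_2)+F(x)=F(x_1)+F(x_2)$, contrary to the APN property.
From now on we use only \eqref{eq:S}.

We say that $(h,u)\in\F_2^n\times U$ \emph{lies over} $h$. The sum of two
distinct points of $S$ lies over a nonzero vector. A \emph{hole} is a point
that lies over a nonzero vector and is not such a sum. There are
$(N-1)N/2$ points over nonzero vectors, so the set $M$ of holes has size
\begin{equation}\label{eq:M}
|M|=\binom N2-\binom{N-t}2=tN-\frac{t(t+1)}2 .
\end{equation}
Moreover, \emph{at most $t$ holes lie over any given $h\ne0$}. Indeed,
$N/2$ points lie over $h$, and at least $N/2-t$ of the pairs $\{x,x+h\}$ are
contained in $D$ and give distinct sums over $h$.

\section{The first bound: counting triples}\label{sec:three}

Suppose that $t\le2$. Deleting points of $S$ preserves \eqref{eq:S}, so we
may assume that $t=2$. Let $\sigma$ be the sum of all points of $S$.

Each $p\in S$ has $N/2-1$ \emph{neighbours}: the points $z\ne p$ that lie
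over the same vector as $p$. They do not belong to $S$. For such a $z$, put
\[
R(z)=\{q\in S: z+q\text{ is a hole}\},
\]
and consider the triples (three-element subsets) of $S$ with sum $z$. They
are pairwise disjoint, because $S$ is Sidon. They avoid $R(z)$ by the
definition of a hole. Since $z+p$ lies over $0$, the point $p$ is neither in
a triple nor in $R(z)$. Every other $q\in S\setminus R(z)$ is in a triple:
we have $z+q=q'+q''$ with distinct $q',q''\in S$, and neither equals $q$
because $z\notin S$. So, if there are $j$ triples, then
\begin{equation}\label{eq:partition}
N-2=1+|R(z)|+3j
\qquad\text{and}\qquad
\sigma=p+\sum_{q\in R(z)}q+jz .
\end{equation}
In particular, $|R(z)|\equiv N\pmod 3$.

Fix $p$ and let $z$ run over its neighbours. For each of the $N-3$ points
$q\in S\setminus\{p\}$, the points $z+q$ lie over a single nonzero vector,
so at most two of them are holes. Thus
\begin{equation}\label{eq:average}
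\sum_{z\text{ neighbour of }p}|R(z)|\le2(N-3)<4\Bigl(\frac N2-1\Bigr).
\end{equation}

\subsection*{Even $n$}
Here $|R(z)|\in\{1,4,7,\dots\}$. By \eqref{eq:average}, some neighbour $z$
of $p$ has $R(z)=\{q\}$. Then $j=(N-4)/3$ is even, and \eqref{eq:partition}
gives $\sigma=p+q$. So every $p\in S$ belongs to a two-element subset of $S$
with sum $\sigma$. A Sidon set has at most one such subset, and $|S|>2$.
This is a contradiction.

\subsection*{Odd $n$}
Here $|R(z)|\in\{2,5,8,\dots\}$. Call $z$ \emph{light} if $|R(z)|=2$. If $p$
has $k$ light neighbours, then \eqref{eq:average} gives
$5(N/2-1)-3k\le2(N-3)$. Hence $3k\ge N/2+1\ge17$, and there are at least
$6(N-2)$ light points in all.

Let $z$ be a light neighbour of $p$, and write $R(z)=\{q,q'\}$ in either
order. Then $j=(N-5)/3$ is odd, and \eqref{eq:partition} gives
\[
\sigma+p+q=z+q'\in M .
\]
Since $z+p$ lies over $0$, this equation shows that $q'$ is the unique point
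of $S$ lying over the same vector as $\sigma+q$. So the ordered pair $(p,q)$
determines $q'$, and then $z$. By the Sidon property, each hole equals
$\sigma+p+q$ for at most two ordered pairs $(p,q)$ with $p\ne q$. Therefore
\[
6(N-2)\le2|M|=4N-6,
\]
which is false.

\medskip
Hence $t\ge3$ in both cases, that is, $\Lin(F)\le N-6$. \qed

\section{The second bound: one random sum}\label{sec:even}

Put $v=\sqrt N$. The parity of $n$ is used only in the last paragraph of
this section. For $a\in\F_2^n$ and $c\in U$, let
\[
\chi(x,u)=(-1)^{a\cdot x+c\cdot u},\qquad
\alpha=\alpha(a,c)=\sum_{q\in S}\chi(q),\qquad
\mu=\sum_{w\in M}\chi(w).
\]
Let $\delta_a=1$ if $a=0$, and $\delta_a=0$ otherwise. Define the rounding
errors
\[
r(a,0)=\alpha(a,0)-N\delta_a,\qquad
r(a,c)=\alpha(a,c)\pm v\quad(c\ne0),
\]
choosing each sign so that $r(a,c)^2=(|\alpha|-v)^2$.

\subsection*{The rounding errors are small}
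Choose $a\in\F_2^n$ and $c\in U\setminus\{0\}$ uniformly and independently.
Since $r(a,0)=-\sum_{x\notin D}(-1)^{a\cdot x}$, we have $\E\,r(a,0)^2=t$.

As $c\ne0$, the character $\chi$ sums to zero on the points over any given
vector. Its sum over the pair sums of $S$ is therefore $-\mu$, so that
\[
\alpha^2=N-t-2\mu .
\]
Now $\E\chi(h,u)$ equals $0$ if $h\ne0$, and equals $-1/(|U|-1)$ if $h=0$
and $u\ne0$. Hence $\E\mu=0$, and the cross terms in $\E\mu^2$ are
nonpositive, which gives $\E\mu^2\le|M|$. Using
$|\alpha^2-N|\ge v\,|r(a,c)|$ and \eqref{eq:M}, we obtain
\[
\E\,r(a,c)^2\le\frac{\E(t+2\mu)^2}{N}\le\frac{t^2+4|M|}{N}\le4t .
\]

\subsection*{The random sum}
Let $K$ be a power of two with $2\le K\le N/2$. Choose $a\in\F_2^n$,
$y\in U$ and a subspace $B\le U$ with $K$ elements, uniformly and
independently, and put
\[
Z=\sum_{c\in B}(-1)^{c\cdot y}\,r(a,c).
\]
Averaging over $y$ removes the cross terms of $Z^2$, and all nonzero $c$ are
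equally likely to lie in $B$. Thus
\begin{equation}\label{eq:meansquare}
\E Z^2=\E\sum_{c\in B}r(a,c)^2\le t+(K-1)4t=(4K-3)t .
\end{equation}
On the other hand, $\sum_{c\in B}(-1)^{c\cdot u}$ equals $K$ if
$u\in B^\perp$, and $0$ otherwise. Also, a sum of $K-1$ signs is odd. So
\begin{equation}\label{eq:Z}
Z=KX-N\delta_a+mv,\qquad\text{where $m$ is odd and}\quad
X=\sum_{\substack{x\in D\\ H(x)+y\in B^\perp}}(-1)^{a\cdot x}.
\end{equation}

Now let $n\ge6$ be even and take $K=2v$. Since $2v$ divides $N$,
\eqref{eq:Z} shows that $Z$ is always an odd multiple of $v$. Hence
\[
N\le\E Z^2\le(8v-3)t,
\]
and so $t>v/8$. Both $t$ and $v/8$ are integers, so
$\Lin(F)=N-2t\le N-\sqrt N/4-2$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{A by-product: proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We must show that $t\ge n/320$. Since $t\ge3$, we may assume that $n>960$.
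If $t$ is small, then \eqref{eq:meansquare} and \eqref{eq:Z} say that $KX/v$
is usually close to an odd integer. We show that this fails when $X$ is a
short sum of random signs.

The interval $(n/8,n/2]$ contains two consecutive powers of two. For either
one, say $\lambda$, put $K=N/\lambda$ and $\theta=\pi K/v$. Since
$\cos\theta<-1/2$ implies $\cos2\theta>-1/2$, we can choose $\lambda$ so
that $\cos\theta\ge-1/2$.

Add to $H$ a uniformly random linear map $\Lambda\colon\F_2^n\to U$,
independent of $a,y,B$. For each $\Lambda$ this preserves \eqref{eq:S}. So
\eqref{eq:meansquare} and \eqref{eq:Z} hold with
\[
X=\sum_{x\in\Phi}(-1)^{a\cdot x},\qquad
\Phi=\{x\in D:H(x)+\Lambda(x)+y\in B^\perp\}.
\]
The random set $\Phi$ does not depend on $a$. Let $\eta$ be the probability
that $\Phi$ is affinely dependent, that is, has a nonempty subset of even
size with sum zero.

If $a\ne0$, then \eqref{eq:Z} gives
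$1+\cos(\theta X)=1-\cos(\pi Z/v)\le\pi^2Z^2/(2N)$.
If $\Phi$ is affinely independent, then expanding the product below gives
\[
\E_a\cos(\theta X)
=\operatorname{Re}\,\E_a\prod_{x\in\Phi}
  \bigl(\cos\theta+i(-1)^{a\cdot x}\sin\theta\bigr)
=(\cos\theta)^{|\Phi|}\ge-\frac12 .
\]
Together with \eqref{eq:meansquare}, these two facts yield
\begin{equation}\label{eq:cos}
\frac{1-\eta}{2}\le\E\bigl(1+\cos(\theta X)\bigr)
\le\frac2N+\frac{2\pi^2t}{\lambda}.
\end{equation}

It remains to bound $\eta$. Let $T\subseteq D$ be a minimal affinely
dependent set. It has sum zero and even size $j\ge4$, and any $j-1$ of its
points are affinely independent. The random affine map
$x\mapsto\Lambda(x)+y$ takes independent uniform values on these points. So,
given $B$, the probability that $T\subseteq\Phi$ is at most $K^{-(j-1)}$.
Moreover, the values of this affine map on $T$ sum to zero, so
$T\subseteq\Phi$ forces $u_T=\sum_{x\in T}H(x)$ to lie in $B^\perp$. If
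$u_T\ne0$, this condition on $B$ has probability at most $1/K$.

There are at most $\binom N{j-1}$ such sets $T$ of size $j$. At most
$\binom N{j-2}$ of them have $u_T=0$, because in that case any $j-2$ points
of $T$ determine the other two by the Sidon property. Therefore
\[
\eta\le\frac1K\sum_{\substack{j\ge4\\ j\text{ even}}}
\Bigl(\frac{\lambda^{j-1}}{(j-1)!}+\frac{\lambda^{j-2}}{(j-2)!}\Bigr)
\le\frac{e^\lambda}{K}
\le\frac n2\Bigl(\frac{\sqrt e}{2}\Bigr)^{n}<10^{-3}.
\]
Now \eqref{eq:cos} gives $2\pi^2t/\lambda>0.499$, and hence
$t>\lambda/40>n/320$. \qed

\begin{thebibliography}{9}

\bibitem{BK}
C.~Beierle and L.~K\"olsch,
Linearity bounds for APN functions,
arXiv:2609.35689, 2026.

\bibitem{BT}
A.~E.~Brouwer and L.~M.~G.~M.~Tolhuizen,
A sharpening of the Johnson bound for binary linear codes and the
nonexistence of linear codes with Preparata parameters,
\emph{Des. Codes Cryptogr.} \textbf{3} (1993), 95--98.

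\bibitem{Carlet}
C.~Carlet,
Vectorial Boolean functions for cryptography,
in \emph{Boolean Models and Methods in Mathematics, Computer Science, and
Engineering}, Cambridge University Press, 2010, 398--470.

\bibitem{CP}
I.~Czerwinski and A.~Pott,
On large Sidon sets,
\emph{J. Combin. Theory Ser. A} \textbf{220} (2026), 106129.

\bibitem{Nyberg}
K.~Nyberg,
Perfect nonlinear S-boxes,
in \emph{Advances in Cryptology, EUROCRYPT '91},
Lecture Notes in Comput. Sci. 547, Springer, 1991, 378--386.

\bibitem{Th}
D.~Thornburgh,
A new upper bound for Sidon sets in $\F_2^{4k+3}$,
arXiv:2609.27731, 2026.

\end{thebibliography}
\end{document}
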